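\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ball}{\mathfrak{B}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\Emph}[1]{\textbf{\emph{#1}}}

\title{On the Partner Theorem for\\ Nearly Perfect Covering Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code of even length $n$ and covering radius one has at least
$2^n/n$ codewords, and it is called nearly perfect when it has exactly that
many. Boruchovsky, Etzion, and Roth proved that in such a code a ball of
radius two contains exactly two codewords if its center is a codeword, and
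exactly $n/2+1$ codewords otherwise. In particular, every codeword has a
unique partner. A short and self-contained proof of this theorem is given
here. Both counts are obtained at once from the sign of one quadratic form,
without an analysis of over-covered words and without any result on covering
designs. The weight and distance distributions of the codes follow in a few
more lines.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A perfect code meets a counting bound with equality, and this forces it to be
highly regular. The same phenomenon occurs for nearly perfect covering codes,
and the purpose of this paper is to give a simple reason for it.

An \Emph{$(n,M)$ code} is a set $\cC\subseteq\F_2^n$ of $M$ words. We write
$\dist(x,z)$ for the Hamming distance, $\wt(x)$ for the Hamming weight, and
\[
\Ball_t(x)\triangleq\{z\in\F_2^n ~:~ \dist(x,z)\le t\}~.
\]
A codeword $c$ \Emph{covers} the words of $\Ball_1(c)$, and $\cC$ is
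\Emph{$1$-covering} if every word is covered. The sphere-covering bound for
such a code is $M\ge 2^n/(n+1)$. For even $n$, the bound of van
Wee~\cite{vWee88}, whose proof was simplified by Struik~\cite{Str94}, gives
\begin{equation}
\label{eq:vanWee}
M\ge\frac{2^n}{n}~.
\end{equation}
A $1$-covering code of even length with $M=2^n/n$ is a \Emph{nearly perfect
$1$-covering code} (\Emph{NP1CC}). Its length is necessarily a power of two,
and each of its translates $e+\cC$ is again an NP1CC.

The main structural result of Boruchovsky, Etzion, and
Roth~\cite[Thms.~3 and~6]{BER25} is that every NP1CC satisfies
\begin{equation}
\label{eq:main}
|\Ball_2(x)\cap\cC|=
\begin{cases}
2     & \text{if } x\in\cC~,\\
n/2+1 & \text{if } x\notin\cC~.
\end{cases}
\end{equation}
Thus each codeword has exactly one other codeword within distance two, called
its \Emph{partner}. Their classification rests on this fact: a code is of
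\Emph{Type~A} if partners are always at distance one, of \Emph{Type~B} if
they are always at distance two, and of \Emph{Type~C} if both distances
occur.

\begin{example}
\label{ex:four}
The codes $\{0000,0001,1110,1111\}$ and $\{0000,1001,1110,0111\}$ are NP1CCs
of Type~A and Type~B, respectively. In each of them the first two words are
partners, and so are the last two.
\end{example}

The proof of~\eqref{eq:main} in~\cite{BER25} has four stages. Equality in
Struik's argument controls the words that are covered twice. A case analysis
then gives the count at non-codewords. Next, the theorem of Fort and
Hedlund~\cite{FoHe58} on covering pairs by triples is used to show that a
partner exists. Finally, a double count shows that the partner is unique. Sac
Himelfarb and Schwartz~\cite{SHS26}, who extend the theory to larger radii,
read the count at non-codewords directly from equality in Struik's
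inequalities, which shortens the second stage. The weight distributions are
derived from~\eqref{eq:main} in~\cite{BER25} by means of the MacWilliams
identities. Etzion, Krotov, Shi, and Song~\cite{EKSS26} give another
derivation, through completely regular codes, which takes the partner theorem
as an input.

We replace the four stages by one observation. The deviations of the numbers
$|\Ball_2(x)\cap\cC|$ from the values in~\eqref{eq:main} form a vector $Tg$,
where $T$ is a positive semidefinite operator and $g$ is the centered
indicator function of the code. The covering property gives
$\langle g,Tg\rangle\le 0$, and therefore $Tg=0$.

The ingredients are known. The parity count in Lemma~\ref{lem:parity} is the
first step in the arguments of van Wee and Struik. The operator $T$ and its
eigenvalues appear in~\cite[proof of Thm.~20]{BER25}, but only
after~\eqref{eq:main} has been proved, and their sign is not used there.
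Exploiting that sign is an instance of Delsarte's method~\cite{Del73}, in the
form used by Best and Brouwer~\cite{BeBr77}. The closest earlier argument is
that of Krotov and Potapov~\cite{KrPo21}, who bound multifold packings in
this way and pass to complements to obtain covering bounds that
include~\eqref{eq:vanWee}. For $n\equiv 2\pmod 4$ their polynomial is, up to
scaling, the one used below, while for $n\equiv 0\pmod 4$ they use another.
In the case of equality they determine the weight distribution as seen from
the words of the packing, which are our non-codewords. Lastly, the step from
$\langle g,Tg\rangle=0$ to $Tg=0$ is familiar from the equality case of
Hoffman's ratio bound (see~\cite{Hae21}, \cite{Pot22}). Our contribution is
to observe that these ingredients give all of~\eqref{eq:main}, including the
existence and uniqueness of partners. Everything that is needed is proved
below.

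Section~\ref{sec:struct} contains the proof of~\eqref{eq:main}. The weight
and distance distributions are deduced in Section~\ref{sec:weight}, and
Section~\ref{sec:conclude} closes with two questions.

\section{Structure of NP1CCs}
\label{sec:struct}

From now on $n$ is a positive even integer. This assumption is used once in
each of the next two lemmas.

\begin{lemma}[\cite{vWee88}, \cite{Str94}]
\label{lem:parity}
If $\cC\subseteq\F_2^n$ is $1$-covering and $x\notin\cC$, then
$|\Ball_2(x)\cap\cC|\ge n/2+1$.
\end{lemma}

\begin{proof}
A codeword at distance $1$ or $2$ from $x$ covers exactly two words of
$\Ball_1(x)$, and a more distant codeword covers none. All $n+1$ words of
$\Ball_1(x)$ are covered, so $2\,|\Ball_2(x)\cap\cC|\ge n+1$. The claim
follows since $n+1$ is odd.
\end{proof}

Consider the real functions on $\F_2^n$, with the inner product
$\langle g,h\rangle=\sum_x g(x)h(x)$. The \Emph{characters}
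$\chi_u(x)=(-1)^{u\cdot x}$, $u\in\F_2^n$, form an orthogonal basis, in which
$\chi_0$ is the constant function~$1$. Define the operators $L$ and $T$ by
\[
(Lg)(x)\triangleq\sum_{z\,:\,\dist(x,z)=1}g(z)~,
\qquad
T\triangleq L+\tfrac12L^2~.
\]
A walk of two steps from $x$ returns to $x$ in $n$ ways and reaches each word
at distance $2$ in two ways. Hence, if $f$ is the indicator function of a
code $\cC$, then
\begin{equation}
\label{eq:Tf}
(Tf)(x)=|\Ball_2(x)\cap\cC|+\Bigl(\frac n2-1\Bigr)f(x)~.
\end{equation}
Changing the $j$th coordinate of $x$ multiplies $\chi_u(x)$ by $(-1)^{u_j}$.
Hence $L\chi_u=(n-2\wt(u))\chi_u$, and
\begin{equation}
\label{eq:eigen}
T\chi_u=2k_u(k_u+1)\,\chi_u~,
\qquad\text{where } k_u\triangleq\frac n2-\wt(u)~.
\end{equation}

\begin{lemma}
\label{lem:positive}
If $\langle g,Tg\rangle\le 0$, then $Tg=0$, and $g$ is a linear combination
of characters $\chi_u$ with $\wt(u)\in\{n/2,\,n/2+1\}$.
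\end{lemma}

\begin{proof}
Write $g=\sum_u a_u\chi_u$. By~\eqref{eq:eigen},
\[
\langle g,Tg\rangle=2^{n+1}\sum_u k_u(k_u+1)\,a_u^2~.
\]
Since $n$ is even, each $k_u$ is an integer, so no term is negative.
Therefore all the terms vanish. This means that $a_u=0$ unless
$k_u\in\{0,-1\}$, and both claims follow.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Thms.~3, 6, and~20]{BER25}}]
\label{thm:main}
Every NP1CC $\cC$ of length $n$ satisfies~\eqref{eq:main}. Moreover, if $f$
is its indicator function, then $f-1/n$ is a linear combination of characters
$\chi_u$ with $\wt(u)\in\{n/2,\,n/2+1\}$.
\end{theorem}

\begin{proof}
Put $g=f-1/n$ and $h=Tg$. By~\eqref{eq:eigen} with $u=0$, the operator $T$
maps the constant $1/n$ to the constant $n/2+1$. So, by~\eqref{eq:Tf},
\[
h(x)=|\Ball_2(x)\cap\cC|-
\begin{cases}
2     & \text{if } x\in\cC~,\\
n/2+1 & \text{if } x\notin\cC~.
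\end{cases}
\]
Since $|\cC|=2^n/n$, the function $g$ is orthogonal to $\chi_0$.
By~\eqref{eq:eigen} the same holds for $h$, that is, $\sum_x h(x)=0$.
Consequently,
\[
\langle g,Tg\rangle
=\sum_{x\in\cC}h(x)
=-\sum_{x\notin\cC}h(x)
\le 0~,
\]
where the inequality is Lemma~\ref{lem:parity}. Lemma~\ref{lem:positive} now
gives $h=0$, which is~\eqref{eq:main}, as well as the claim about $g$.
\end{proof}

\begin{corollary}
\label{cor:pairs}
An $(n,M)$ NP1CC splits in a unique way into $M/2$ pairs of partners. Every
word is covered either by a single codeword or by exactly two codewords,
which are then partners.
\end{corollary}

\begin{proof}
The first claim is the first case of~\eqref{eq:main}. For the second, any two
codewords that cover the same word are within distance two of each other, and
a codeword has only one partner.
\end{proof}

\begin{remark}
The bound~\eqref{eq:vanWee} was not used, and it follows from the same
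argument. Suppose that a $1$-covering code has $M<2^n/n$, and take
$g=f-M/2^n$. Then $h=Tg$ still sums to zero, and it is strictly positive at
every non-codeword. Thus $\langle g,Tg\rangle<0$, which
Lemma~\ref{lem:positive} rules out.
\end{remark}

\section{Weight Distribution of NP1CCs}
\label{sec:weight}

The second part of Theorem~\ref{thm:main} leaves only two unknowns in the
weight distribution. For a code $\cC$, let $A_i$ be the number of its
codewords of weight $i$, and let $\mathsf{A}_\cC(y)=\sum_iA_iy^i$ be its
\Emph{weight enumerator}. The next theorem does not assume that $0\in\cC$, so
it applies to all translates as well.

\begin{theorem}[{\cite[Thm.~21]{BER25}}]
\label{thm:weight}
For every NP1CC $\cC$ of length $n$, the pair $(A_0,A_1)$ is one of $(1,1)$,
$(1,0)$, $(0,2)$, and $(0,1)$, and
\begin{equation}
\label{eq:weight}
\mathsf{A}_\cC(y)=\frac{(1+y)^n}{n}
+\left(A_0-\frac1n+\Bigl(A_0+A_1-1-\frac1n\Bigr)y\right)
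(1-y)(1-y^2)^{n/2-1}~.
\end{equation}
\end{theorem}

\begin{proof}
We have $A_0\in\{0,1\}$, and Corollary~\ref{cor:pairs} applied to the zero
word gives $A_0+A_1\in\{1,2\}$. This leaves the four listed pairs.

Next, $\mathsf{A}_\cC(y)=\sum_x f(x)y^{\wt(x)}$, and for every $u$,
\[
\sum_x\chi_u(x)\,y^{\wt(x)}
=\prod_{j=1}^n\bigl(1+(-1)^{u_j}y\bigr)
=(1-y)^{\wt(u)}(1+y)^{n-\wt(u)}~.
\]
Let $P(y)=(1-y)(1-y^2)^{n/2-1}$. For $\wt(u)=0$, $n/2$, and $n/2+1$, the
product above equals $(1+y)^n$, $(1+y)P(y)$, and $(1-y)P(y)$, respectively.
By Theorem~\ref{thm:main}, there are therefore real numbers $\alpha$ and
$\beta$ such that
\[
\mathsf{A}_\cC(y)=\frac{(1+y)^n}{n}+(\alpha+\beta y)P(y)~.
\]
The coefficients of $y^0$ and $y^1$ give $A_0=1/n+\alpha$ and
$A_1=1+\beta-\alpha$, and~\eqref{eq:weight} follows.
\end{proof}

For the two codes of Example~\ref{ex:four}, Eq.~\eqref{eq:weight} gives
$1+y+y^3+y^4$ and $1+y^2+2y^3$.

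The \Emph{distance enumerator} of $\cC$ is the average of
$\mathsf{A}_{c+\cC}(y)$ over $c\in\cC$, and $\cC$ is \Emph{distance
invariant} if these polynomials all coincide.

\begin{corollary}[\cite{BER25}]
Let $p$ be the fraction of the codewords of an NP1CC that are at distance one
from their partners. The distance enumerator of the code is the right-hand
side of~\eqref{eq:weight} with $(A_0,A_1)$ replaced by $(1,p)$. The code is
distance invariant if and only if it is of Type~A or of Type~B.
\end{corollary}

\begin{proof}
For $c\in\cC$, the translate $c+\cC$ has $(A_0,A_1)=(1,1)$ if the partner of
$c$ is at distance one, and $(A_0,A_1)=(1,0)$ otherwise. Both claims follow,
since~\eqref{eq:weight} is a nonconstant affine function of $A_1$.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclude}

The partner theorem was derived from two consequences of the length being
even: a ball of radius one has odd size, and the operator $T$ has no negative
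eigenvalue. The same argument gave the bound~\eqref{eq:vanWee} and the weight
and distance distributions of NP1CCs. Two questions are not addressed here.
\begin{enumerate}
\item Can the refined van Wee bound of~\cite{SHS26} for larger radii be
obtained, together with its case of equality, from a single positive
semidefinite operator?
\item Is there a similar argument for $1$-covering codes over larger
alphabets?
\end{enumerate}

\end{document}
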